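\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,bm}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cR}{\mathcal R}
\newcommand{\M}{M_{\bm{\alpha},\bm{\beta}}(T)}

\begin{document}

\title[Shifted moments of the zeta function]{A short proof of the lower bound for shifted moments of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curran showed that, on the Riemann hypothesis,
\begin{multline*}
\int_T^{2T}\prod_{k=1}^m|\zeta(\tfrac12+i(t+\alpha_k))|^{2\beta_k}\,dt\\
\gg_{\bm\beta} T(\log T)^{\beta_1^2+\cdots+\beta_m^2}
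\prod_{j<k}|\zeta(1+i(\alpha_j-\alpha_k)+1/\log T)|^{2\beta_j\beta_k}
\end{multline*}
for all real $\beta_k\geq0$ and $|\alpha_k|\leq T/2$. We derive this from one application of Cauchy's theorem on a rectangle, in the spirit of Conrey and Ghosh, and one application of Markov's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Given real shifts $\bm\alpha=(\alpha_1,\ldots,\alpha_m)$, which may depend on $T$, and non-negative exponents $\bm\beta=(\beta_1,\ldots,\beta_m)$, put
\[
\M=\int_T^{2T}\prod_{k=1}^m|\zeta(\tfrac12+i(t+\alpha_k))|^{2\beta_k}\,dt.
\]
Chandee \cite{Chandee} bounded these moments from below for integer exponents and small shifts. On the Riemann hypothesis, Curran found their order of magnitude for all exponents and all shifts up to $T/2$. His upper bound is in \cite{CurranUpper}. Here we give a short proof of his lower bound \cite[Theorem 1.1]{CurranLower}.

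\begin{theorem}[Curran]\label{thm:main}
Suppose that the Riemann hypothesis holds, let $\beta_1,\ldots,\beta_m\geq0$, and let $T\geq T_0(\bm\beta)$. Then, uniformly for $|\alpha_1|,\ldots,|\alpha_m|\leq T/2$,
\[
\M\gg_{\bm\beta}T(\log T)^{\beta_1^2+\cdots+\beta_m^2}
\prod_{1\leq j<k\leq m}|\zeta(1+i(\alpha_j-\alpha_k)+1/\log T)|^{2\beta_j\beta_k}.
\]
\end{theorem}

We know of two earlier proofs. Curran's builds on the method of Heap and Soundararajan \cite{HS}. It splits the primes into many ranges, estimates several twisted moments, and removes exceptional sets with the Soundararajan--Harper majorant for $\log|\zeta|$. A simpler proof, which also covers Dedekind zeta functions, was found by Durkan, Karak and Mahatab \cite{DKM}. It follows Heath-Brown's convexity method \cite{HB}, which Hagen \cite{Hagen} had applied to unshifted products of $L$-functions. In the case of $\zeta$, that proof removes the poles, introduces a Gaussian weight, and bounds the mean square of a Dirichlet polynomial from above on one line and from below on another. It then applies Gabriel's convexity theorem twice, first to control a truncation error to the right of the critical line and then to return to that line.

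We start instead from the idea that Conrey and Ghosh \cite{CG} used for a single power of $\zeta$: expand $|F-D|^2\geq0$, where $D$ is a partial sum of the Dirichlet series $F$, and move the line of integration to the right. To set this up, discard the factors with $\beta_k=0$ (if none remain, the theorem is trivial) and let
\[
B=\lceil\beta_1+\cdots+\beta_m\rceil,\qquad N=T^{1/5},\qquad \eta=\frac1{\log T}.
\]
As in \cite{DKM}, for $\Re s>1$ we consider
\begin{equation}\label{eq:F}
F(s)=\prod_{k\leq m}\zeta(s+i\alpha_k)^{\beta_k}
=\prod_p\prod_{k\leq m}(1-p^{-s-i\alpha_k})^{-\beta_k}
=\sum_{n\geq1}\frac{a(n)}{n^s},
\end{equation}
each Euler factor being given by its binomial series. Both sides of the theorem will be compared with
\[
S=\sum_{n\leq N}\frac{|a(n)|^2}{n}.
\]
From now on, implied constants depend only on $B$, and $T$ is large in terms of $B$.

\begin{prop}\label{prop:analytic}
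If the Riemann hypothesis holds and $|\alpha_k|\leq T/2$ for each $k$, then
\[
\M\gg TS.
\]
\end{prop}

\begin{prop}\label{prop:arithmetic}
For arbitrary real shifts,
\[
S\gg\prod_{1\leq j,k\leq m}|\zeta(1+\eta+i(\alpha_j-\alpha_k))|^{\beta_j\beta_k}.
\]
\end{prop}

\noindent
Theorem \ref{thm:main} follows at once, because $\zeta(1+\eta)\geq\log T$ and the factors indexed by $(j,k)$ and $(k,j)$ are equal.

The contribution of this note is the short route, not the two propositions themselves. Inequalities like Proposition \ref{prop:analytic} go back to Ramachandra \cite{Ramachandra}, and Balasubramanian and Ramachandra \cite{BR} proved them for very general Dirichlet series. Our proof is that of \cite{CG} with two changes. The terms $F\overline D$ and $|D|^2$ go into the same contour integral, so no separate mean value theorem is needed. A polynomial weight damps the horizontal sides, so the trivial bound for $\zeta$ replaces the conditional one. Proposition \ref{prop:arithmetic} is essentially contained in \cite[Proposition 2.3 and Lemma 3.1]{DKM}, where it comes from two-sided Euler product estimates and Rankin's trick. We use a first moment argument for $\log n$, a device familiar from sieve theory.

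No result from these papers is used below. The only inputs are the elementary facts in Section \ref{sec:prelim}, and Sections \ref{sec:analytic} and \ref{sec:arithmetic} prove the two propositions in turn.

\section{Preliminary Results}\label{sec:prelim}

Write $s=\sigma+it$. The formula $\zeta(s)=\frac{s}{s-1}-s\int_1^\infty\{x\}x^{-s-1}dx$ gives
\begin{equation}\label{eq:trivial}
\zeta(s)\ll t\qquad(\tfrac12\leq\sigma\leq2,\ t\geq1).
\end{equation}
The Euler product gives
\begin{equation}\label{eq:logzeta}
\log|\zeta(s)|=\Re\sum_p\frac1{p^s}+O(1)\qquad(\sigma>1).
\end{equation}
Since $\zeta$ has a simple pole at $1$, for all sufficiently small $u>0$ we have
\begin{equation}\label{eq:pole}
\sum_p\frac{\log p}{p^{1+u}}\leq-\frac{\zeta'}{\zeta}(1+u)\leq\frac2u.
\end{equation}

By \eqref{eq:F}, the coefficients $a(n)$ are multiplicative, with
\begin{equation}\label{eq:ap}
a(p)=\sum_{k\leq m}\beta_kp^{-i\alpha_k},\qquad |a(p)|\leq B.
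\end{equation}
The Taylor coefficients of $(1-z)^{-\beta_k}$ are non-negative, so
\begin{equation}\label{eq:crude}
\sum_{n\geq1}\frac{|a(n)|}{n^2}\leq\zeta(2)^B\ll1,
\qquad\text{and hence}\qquad
\sum_{n\leq N}n|a(n)|\ll N^3.
\end{equation}

Let $\cR$ be the rectangle $\frac12\leq\sigma\leq2$, $T\leq t\leq2T$. The Riemann hypothesis enters only through the next lemma.

\begin{lemma}\label{lem:continuation}
Under the hypotheses of Proposition \ref{prop:analytic}, $F$ extends to a function that is continuous on $\cR$ and holomorphic in its interior. On $\cR$ it satisfies
\[
|F(s)|=\prod_{k\leq m}|\zeta(s+i\alpha_k)|^{\beta_k}\ll T^B.
\]
\end{lemma}

\begin{proof}
The functions $\zeta(s+i\alpha_k)$ have neither zeros nor poles in the convex region $\sigma>\frac12$, $t>T/2$. Their logarithms, and hence $F$, therefore continue holomorphically to it, and $|F|$ is the stated product there. Let $s_0$ lie on the left side of $\cR$. If no $\zeta(s_0+i\alpha_k)$ vanishes, the logarithms continue to a disc about $s_0$. Otherwise $|F(s)|\to0$ as $s\to s_0$, since the $\beta_k$ are positive, and we put $F(s_0)=0$. The upper bound follows from \eqref{eq:trivial}, as $T/2\leq t+\alpha_k\leq5T/2$ on $\cR$.
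\end{proof}

\begin{rmk}
When the $\beta_k$ are integers no logarithms are needed, so in that case the whole proof is unconditional.
\end{rmk}

\section{Proof of Proposition \ref{prop:analytic}}\label{sec:analytic}

Our weight is the polynomial
\[
w(s)=z^B(1-z)^B,\qquad\text{where}\quad z=\frac{s-\frac12-iT}{iT}.
\]
On the left side of $\cR$ the variable $z$ runs over $[0,1]$, so $0\leq w\leq1$ there. On each horizontal side either $z$ or $1-z$ is $O(1/T)$, so $w\ll T^{-B}$ there. Throughout $\cR$ we have $w\ll1$ and $w'\ll1/T$. In particular $w(2+it)=w(\frac12+it)+O(1/T)$. For positive integers $\ell$ and $n$ with $n\leq N$, it follows that
\begin{equation}\label{eq:orth}
\int_T^{2T}w(2+it)\Big(\frac n\ell\Big)^{it}dt=
\begin{cases}
cT+O(1)&\text{if }\ell=n,\\
O(N)&\text{if }\ell\neq n,
\end{cases}
\end{equation}
where $c=\int_0^1x^B(1-x)^B\,dx>0$. For the second case, integrate by parts once and use $|\log(n/\ell)|\geq\log(1+1/n)\geq1/(2N)$.

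Now put
\[
D(s)=\sum_{n\leq N}\frac{a(n)}{n^s},\qquad
D^*(s)=\sum_{n\leq N}\frac{\overline{a(n)}}{n^{1-s}},\qquad
G=w\cdot(2F-D)\cdot D^*.
\]
On the left side of $\cR$ we have $D^*=\overline D$, and so
\[
\Re G=w\cdot\big(|F|^2-|F-D|^2\big)\leq|F|^2.
\]
By \eqref{eq:crude}, both $D$ and $D^*$ are $O(N^3)$ on $\cR$. Since $N^3\leq T^B$, Lemma \ref{lem:continuation} gives $2F-D\ll T^B$, and hence $G\ll N^3$ on the horizontal sides. Cauchy's theorem for $G$ on $\cR$ now yields
\begin{equation}\label{eq:shift}
\M\geq\Re\int_T^{2T}G(\tfrac12+it)\,dt=\Re\int_T^{2T}G(2+it)\,dt+O(N^3).
\end{equation}

On the line $\sigma=2$ we have $2F(s)-D(s)=\sum_{\ell\geq1}b(\ell)\ell^{-s}$, where $b(\ell)=a(\ell)$ for $\ell\leq N$ and $b(\ell)=2a(\ell)$ for $\ell>N$. The series converges absolutely, so we may integrate term by term. By \eqref{eq:orth} and \eqref{eq:crude},
\begin{align*}
\int_T^{2T}G(2+it)\,dt
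&=\sum_{\ell\geq1}\frac{b(\ell)}{\ell^2}\sum_{n\leq N}n\,\overline{a(n)}
\int_T^{2T}w(2+it)\Big(\frac n\ell\Big)^{it}dt\\
&=(cT+O(1))S+O(N^4).
\end{align*}
Here $N^4=T^{4/5}$ and $S\geq|a(1)|^2=1$. Thus \eqref{eq:shift} gives $\M\geq\frac12cTS$ for large $T$. \qed

\section{Proof of Proposition \ref{prop:arithmetic}}\label{sec:arithmetic}

Let $\delta=4B^2/\log N=20B^2\eta$, and set
\[
f(n)=\frac{\mu^2(n)|a(n)|^2}{n^{1+\delta}},\qquad
Z=\sum_{n\geq1}f(n)=\prod_p(1+f(p)).
\]
The product converges, since $f(p)\leq B^2p^{-1-\delta}$. For squarefree $n$ we have $\log n=\sum_{p\mid n}\log p$, so by multiplicativity and \eqref{eq:pole},
\[
\sum_{n\geq1}f(n)\log n
=\sum_pf(p)\log p\sum_{\substack{r\geq1\\ p\nmid r}}f(r)
\leq\frac{2B^2}{\delta}Z=\frac Z2\log N.
\]
The terms with $n>N$ therefore make up at most half of $Z$ (this is Markov's inequality), and
\[
S\geq\sum_{n\leq N}f(n)\geq\frac Z2.
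\]

It remains to bound $Z$ from below. We have $\log(1+x)\geq x-x^2$ for $x\geq0$, and $p^{-\delta}\geq p^{-\eta-\delta}\geq p^{-\eta}(1-\delta\log p)$. Hence
\[
\log Z\geq\sum_p\frac{|a(p)|^2}{p^{1+\eta}}
-B^2\delta\sum_p\frac{\log p}{p^{1+\eta}}-\sum_p\frac{B^4}{p^2}.
\]
The two subtracted terms are $O(1)$, the first by \eqref{eq:pole} and $\delta\ll\eta$. Finally, \eqref{eq:ap} and \eqref{eq:logzeta} give
\begin{align*}
\sum_p\frac{|a(p)|^2}{p^{1+\eta}}
&=\sum_{j,k\leq m}\beta_j\beta_k\Re\sum_p\frac1{p^{1+\eta+i(\alpha_j-\alpha_k)}}\\
&=\sum_{j,k\leq m}\beta_j\beta_k\log|\zeta(1+\eta+i(\alpha_j-\alpha_k))|+O(1).
\end{align*}
Exponentiating proves Proposition \ref{prop:arithmetic} and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
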